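\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\p{\partial} \def\ol{\overline} \def\O{\Omega} \def\wt{\widetilde}
\def\R{\mathbb{R}}

\title{A short proof of lower bounds for the blow-up time under local nonlinear Neumann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the heat equation in a bounded $C^2$ domain $\O\subset\R^n$ $(n\geq 2)$, with flux $u^q$ $(q>1)$ through a part $\Gamma_1$ of the boundary and no flux through the rest. Yang and Zhou proved three lower bounds for the blow-up time $T^*$, for general, convex and locally convex domains respectively. We obtain all three from one comparison with the supersolution $a(t)+3a^q(t)\psi(x)$, where $a$ solves an ordinary differential equation and $\psi$ is a single-layer potential. The proof uses no representation formula, no Neumann heat kernel, no iteration in time and no convexity. It also gives a stronger conclusion: in every dimension, $T^*$ is at least of order $|\Gamma_1|^{-1}$ as the area $|\Gamma_1|$ tends to zero. This matches the known upper bound.
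\end{abstract}

\section{Introduction}
\subsection{Problem and notations}
Let $\O\subset\R^n$ $(n\geq2)$ be bounded and open, with $C^2$ boundary and exterior unit normal $\nu$. The boundary is a disjoint union $\p\O=\Gamma_1\cup\wt\Gamma\cup\Gamma_2$, where $\Gamma_1\neq\emptyset$ and $\Gamma_2$ are relatively open and $\wt\Gamma$ is their common $C^1$ boundary. The problem under consideration is
\begin{equation}\label{prob}
\left\{\begin{array}{lll}
u_t=\Delta u &\text{in}& \O\times(0,T],\\[2pt]
\p_\nu u=u^q &\text{on}& \Gamma_1\times(0,T],\\[2pt]
\p_\nu u=0 &\text{on}& \Gamma_2\times(0,T],\\[2pt]
u(\cdot,0)=u_0 &\text{in}& \O,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{data}
q>1,\qquad u_0\in C^1(\ol\O),\qquad u_0\geq0,\qquad u_0\not\equiv0.
\end{equation}
Normal derivatives are limits from the inside:
\[\p_\nu v(x)=\lim_{h\to0^+}Dv\big(x-h\nu(x)\big)\cdot\nu(x),\qquad x\in\p\O.\]
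As in \cite{YZ16}, a solution is a function in $C^{2,1}(\O\times(0,T])\cap C(\ol\O\times[0,T])$ which satisfies (\ref{prob}) pointwise, together with $\p_\nu u=\frac12u^q$ on $\wt\Gamma\times(0,T]$. By Theorems 1.3 and 1.4 of \cite{YZ16}, there is a unique maximal solution $u$. It is positive for $t>0$, its existence time $T^*$ is finite, and it is unbounded on $\ol\O\times[0,T^*)$. For this reason $T^*$ is called the blow-up time.

We write $M_0=\max_{\ol\O}u_0$, and $|\Gamma_1|$ for the surface area of $\Gamma_1$. The norms of $L^1(\p\O)$ and $L^\infty(\p\O)$ are $\|\cdot\|_1$ and $\|\cdot\|_\infty$, and
\[\Phi(x,\tau)=(4\pi\tau)^{-n/2}\exp\Big(-\frac{|x|^2}{4\tau}\Big)\]
is the heat kernel of $\R^n$. The letter $C$ stands for a positive constant that may change between occurrences, while starred constants keep their values. All of them depend only on $n$ and $\O$.

For background on blow-up, and for the case $\Gamma_1=\p\O$, see \cite{Hu11, PS09, QS07, Wal75}. The dependence of $T^*$ on $|\Gamma_1|$ has been studied in a series of papers by Yang and Zhou. In \cite{YZ16} they proved that
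\begin{equation}\label{upper}
T^*\leq\frac{1}{(q-1)|\Gamma_1|}\int_\O u_0^{1-q}\,dx\qquad\text{if }\min_{\ol\O}u_0>0,
\end{equation}
and gave a lower bound that grows like a power of $\ln(|\Gamma_1|^{-1})$. For convex domains, \cite{YZ1611} reached the order $|\Gamma_1|^{-\alpha}$ for each $\alpha<\frac1{n-1}$. The paper \cite{YZ18}, whose results we reprove, contains three further bounds. The first holds on every domain. The second requires convexity and has order $|\Gamma_1|^{-1/(n-1)}$, with a logarithmic loss if $n=2$. The third requires convexity only near $\Gamma_1$ and loses another logarithm. The proofs combine a boundary representation formula for $u$, estimates of boundary integrals, and the analysis of a nonlinear recurrence.

The closest work to the present one is \cite{YZ19}, where the same authors removed the convexity assumption from the second bound. That proof keeps the discrete scheme of \cite{YZ18}. It represents $u$ through the Neumann heat kernel of $\O$ and quotes the Gaussian upper bound for this kernel from \cite{Dav89}. A gap with (\ref{upper}) remained, and the true order of $T^*$ in $|\Gamma_1|$ for $n\geq3$ is stated as an open question in \cite[Section 1.1]{YZ1910}.

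\subsection{Main results}
The first statement is Theorem 1.1 of \cite{YZ18}. It places no restriction on the size of the data.

\begin{theorem}\label{thm general}
Under (\ref{data}), there is $C=C(n,\O)$ such that
\begin{equation}\label{general}
T^*\geq\frac{C}{q-1}\ln\Big(1+(2M_0)^{-4(q-1)}|\Gamma_1|^{-\frac{2}{n-1}}\Big).
\end{equation}
\end{theorem}

The other two theorems of \cite{YZ18} assume the smallness of
\begin{equation}\label{Y}
Y=\begin{cases}
M_0^{q-1}|\Gamma_1|^{\frac1{n-1}}, & n\geq3,\\[3pt]
M_0^{q-1}|\Gamma_1|\ln\big(1+|\Gamma_1|^{-1}\big), & n=2.
\end{cases}
\end{equation}
Under the same assumption, and on an arbitrary $C^2$ domain, our argument gives the following.

\begin{theorem}\label{thm sharp}
Under (\ref{data}), there are $Y_0=Y_0(n,\O)\in(0,1/e]$ and $C=C(n,\O)$ such that $Y\leq Y_0/q$ implies
\begin{equation}\label{sharp}
T^*\geq\frac{C}{(q-1)M_0^{q-1}|\Gamma_1|}.
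\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under (\ref{data}), there is $C=C(n,\O)$ such that $Y\leq Y_0/q$ implies
\begin{equation}\label{old}
T^*\geq\frac{C}{(q-1)Y}\geq\frac{C}{(q-1)Y|\ln Y|}.
\end{equation}
\end{corollary}

These results compare with the earlier ones as follows.
\begin{itemize}
\item The two lower bounds in (\ref{old}) are the conclusions of Theorems 1.2 and 1.3 of \cite{YZ18}, proved there for convex and for locally convex domains respectively. The first is also Theorem 1.2 of \cite{YZ19}.
\item To our knowledge (\ref{sharp}) is new. For constant $u_0$ it agrees with (\ref{upper}) up to a factor depending only on $n$ and $\O$. For fixed $q$ and fixed $u_0$ with positive minimum, it shows that $T^*$ has exact order $|\Gamma_1|^{-1}$ as $|\Gamma_1|\to0^+$. This answers the question in \cite{YZ1910}.
\end{itemize}

\subsection{Outline of the approach}
Suppose that $\psi(x)>0$ has positive normal derivative, which is at least $1$ on $\ol\Gamma_1$. We compare $u$ with
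\[U(x,t)=a(t)+3a^q(t)\psi(x).\]
Two different quantities attached to $\psi$ enter the comparison.
\begin{itemize}
\item[(1)] The boundary inequality for $U$ holds while $a^{q-1}\sup\psi$ is small compared with $1/q$. This is the source of the condition on $Y$.
\item[(2)] The interior inequality holds when $a'=4Aa^q$, where $A>0$ is an upper bound for $\Delta\psi$. So the time for which $U$ is available is governed by $A$, which can be made of order $|\Gamma_1|$.
\end{itemize}
In \cite{YZ18, YZ19} a quantity of the size of $\sup\psi$ is lost at every time step. Here it is lost only once, which explains the improvement in (\ref{sharp}). We construct $\psi$ with a free parameter $s$, and the two theorems correspond to two choices of $s$.

Several ingredients are classical. Comparison functions built from an ordinary differential equation and a function of $x$ with prescribed normal derivative go back at least to Walter \cite{Wal75}. Finding the density of a single-layer potential by a Neumann series is standard, see \cite[Chapter 5]{Fri64}. The elementary kernel bounds (\ref{two bounds}) and (\ref{curvature}) and the exponent $\alpha$ in Section \ref{sec general} are already used in \cite{YZ16, YZ18}, and we include the short derivations. Apart from the existence theory recalled above, the only result quoted in the proofs is the textbook jump relation (\ref{jump}).

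\subsection{Organization}
Section \ref{sec aux} constructs $\psi$ and carries out the comparison. Section \ref{sec general} deduces Theorem \ref{thm general}, and Section \ref{sec sharp} deduces Theorem \ref{thm sharp} and Corollary \ref{cor}.

\section{Auxiliary lemmas}\label{sec aux}
All estimates will be expressed through
\[k(\tau)=\min\big\{\tau^{-1/2},\,|\Gamma_1|\tau^{-n/2}\big\},\qquad K(s)=\int_0^sk(\tau)\,d\tau.\]

\subsection{Construction of the barrier}
For $f\in C(\p\O)$, $x\in\R^n$ and $\tau,s>0$, put
\[P_\tau f(x)=\int_{\p\O}\Phi(x-y,\tau)f(y)\,dS(y),\qquad S_sf(x)=\int_0^sP_\tau f(x)\,d\tau.\]
Then
\begin{equation}\label{two bounds}
|P_\tau f(x)|\leq C\min\big\{\|f\|_\infty\tau^{-1/2},\,\|f\|_1\tau^{-n/2}\big\}.
\end{equation}
The second bound is just $\Phi\leq\tau^{-n/2}$. For the first, cover $\p\O$ by finitely many graphs of functions with bounded gradient. On each graph, discard the vertical component of $x-y$ and use $\int_{\R^{n-1}}\tau^{-n/2}e^{-|z|^2/(4\tau)}\,dz=C\tau^{-1/2}$.

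By (\ref{two bounds}) and dominated convergence, $S_sf$ is continuous on $\R^n$. It is smooth in $\O$. Since $\Delta\Phi=\p_\tau\Phi$, and $\Phi(x-y,\tau)\to0$ as $\tau\to0^+$ when $x\neq y$,
\begin{equation}\label{laplacian}
\Delta S_sf=P_sf\quad\text{in }\O.
\end{equation}
Finally, $S_sf$ is the single-layer heat potential, at time $s$, of the time-independent density $f$. The jump relation \cite[Chapter 5, Section 2, Theorem 1]{Fri64}, written for the exterior normal, states that for every $f\in C(\p\O)$ and $x\in\p\O$ the derivative $\p_\nu S_sf(x)$ exists and
\begin{equation}\label{jump}
\p_\nu S_sf(x)=\frac12f(x)+\int_0^s\!\!\int_{\p\O}(D\Phi)(x-y,\tau)\cdot\nu(x)\,f(y)\,dS(y)\,d\tau.
\end{equation}

\begin{lemma}\label{lem barrier}
There are constants $s^*\in(0,1]$ and $C^*$ such that for each $s\in(0,s^*]$, some $\psi\in C^2(\O)\cap C(\ol\O)$ satisfies
\begin{gather}
0<\psi\leq C^*K(s)\ \text{ on }\ol\O,\qquad \Delta\psi\leq C^*k(s)\ \text{ in }\O,\label{psi size}\\
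\p_\nu\psi>0\ \text{ on }\p\O,\qquad \p_\nu\psi\geq1\ \text{ on }\ol\Gamma_1.\label{psi flux}
\end{gather}
\end{lemma}

\begin{proof}
As $\p\O$ is $C^2$, Taylor's formula gives $|(x-y)\cdot\nu(x)|\leq C|x-y|^2$ for $x,y\in\p\O$. Because $re^{-r/8}$ is bounded for $r\geq0$, it follows that
\begin{equation}\label{curvature}
\big|(D\Phi)(x-y,\tau)\cdot\nu(x)\big|\leq C\,\frac{|x-y|^2}{\tau}\,\Phi(x-y,\tau)\leq C_1^*\,\Phi(x-y,2\tau).
\end{equation}
Define an operator on $C(\p\O)$ by $Hf=C_1^*S_{2s}f\big|_{\p\O}$. By (\ref{jump}) and (\ref{curvature}),
\begin{equation}\label{flux}
\p_\nu S_sf\geq\tfrac12(f-Hf)\qquad\text{whenever }f\geq0.
\end{equation}
The kernel of $H$ is nonnegative and symmetric, and $H1\leq C\sqrt s$ by (\ref{two bounds}). Fix $s^*\in(0,1]$ so that $H1\leq\frac12$ for all $s\leq s^*$. Then
\begin{equation}\label{contraction}
\|Hf\|_\infty\leq\tfrac12\|f\|_\infty,\qquad \|Hf\|_1\leq\int_{\p\O}|f|\,H1\,dS\leq\tfrac12\|f\|_1.
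\end{equation}

Let $g(y)=\exp\big(-\operatorname{dist}(y,\Gamma_1)/\varepsilon\big)$ for $y\in\p\O$. This function is continuous, $0<g\leq1$, and $g=1$ on $\ol\Gamma_1$. Since $\wt\Gamma$ has surface measure zero, $\|g\|_1\to|\Gamma_1|$ as $\varepsilon\to0^+$. Fix $\varepsilon$ with $\|g\|_1\leq2|\Gamma_1|$, and set
\[f=2\sum_{j=0}^\infty H^jg,\qquad \psi=S_sf.\]
By (\ref{contraction}) the series converges uniformly, and
\[0<f\leq4,\qquad \|f\|_1\leq8|\Gamma_1|,\qquad f-Hf=2g.\]
Now (\ref{flux}) gives $\p_\nu\psi\geq g$, which proves (\ref{psi flux}). Also (\ref{two bounds}) gives $0<P_\tau f\leq C^*k(\tau)$ for all $\tau>0$. Together with the definition of $S_s$ and (\ref{laplacian}), this proves (\ref{psi size}).
\end{proof}

\subsection{Comparison with a supersolution}

\begin{lemma}\label{lem comparison}
Let $c^*=1/(8C^*)$. If $0<s\leq s^*$ and $qM_0^{q-1}K(s)\leq c^*$, then
\begin{equation}\label{master}
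T^*>\frac{c^*}{(q-1)M_0^{q-1}k(s)}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the right side of (\ref{master}) by $T$. Take $\psi$ from Lemma \ref{lem barrier}, and for $0\leq t\leq T$ define
\[a(t)=M_0\Big(1-\frac{t}{2T}\Big)^{-\frac1{q-1}},\qquad U(x,t)=a(t)+3a^q(t)\psi(x).\]
Then $a'=4C^*k(s)\,a^q$ and $a^{q-1}\leq2M_0^{q-1}$. As $\psi>0$ and $a$ is increasing, (\ref{psi size}) yields
\begin{equation}\label{interior}
U_t-\Delta U\geq a'-3C^*k(s)\,a^q>0\quad\text{in }\O\times(0,T].
\end{equation}
Next, $3a^{q-1}\psi\leq6C^*M_0^{q-1}K(s)\leq1/q$, so that $U^q\leq(1+1/q)^qa^q<3a^q$. Since $\p_\nu U=3a^q\p_\nu\psi$, we get from (\ref{psi flux}) that
\begin{equation}\label{boundary}
\p_\nu U>U^q\ \text{ on }\ol\Gamma_1\times(0,T],\qquad \p_\nu U>0\ \text{ on }\Gamma_2\times(0,T].
\end{equation}

Suppose that $T^*\leq T$. The function $W=U-u$ is positive at $t=0$, because $U>M_0$. It cannot stay positive on $\ol\O\times[0,T^*)$, because $U$ is bounded there and $u$ is not. Hence there is a first time $t_0\in(0,T^*)$ at which $W$ vanishes, say at $x_0\in\ol\O$, and $W\geq0$ on $\ol\O\times[0,t_0]$.
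\begin{itemize}
\item If $x_0\in\O$, then $W_t\leq0\leq\Delta W$ at $(x_0,t_0)$. This contradicts (\ref{interior}).
\item If $x_0\in\p\O$, the mean value theorem along the normal gives $\p_\nu U\leq\p_\nu u$ at $(x_0,t_0)$. At this point $\p_\nu u\leq u^q=U^q$ if $x_0\in\ol\Gamma_1$, and $\p_\nu u=0$ if $x_0\in\Gamma_2$. Both cases contradict (\ref{boundary}).
\end{itemize}
Therefore $T^*>T$.
\end{proof}

\section{Proof of Theorem \ref{thm general}}\label{sec general}
\begin{proof}[Proof of Theorem \ref{thm general}]
Let $\alpha=\frac1{2(n-1)}$ and $Z=M_0^{q-1}|\Gamma_1|^\alpha$. Bounding a minimum by a weighted geometric mean, we find
\[k(\tau)\leq\big(\tau^{-1/2}\big)^{1-\alpha}\big(|\Gamma_1|\tau^{-n/2}\big)^\alpha=|\Gamma_1|^\alpha\tau^{-3/4},\qquad K(s)\leq4|\Gamma_1|^\alpha s^{1/4}.\]
So Lemma \ref{lem comparison} applies with $s=\min\big\{s^*,\big(\frac{c^*}{4qZ}\big)^4\big\}$, and it gives
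\begin{equation}\label{min}
T^*\geq\frac{c^*s^{3/4}}{(q-1)Z}\geq\frac{C}{q-1}\min\Big\{\frac1Z,\,\frac1{q^3Z^4}\Big\}.
\end{equation}
The logarithm in (\ref{general}) is $\ln(1+X)$ with $X=16^{1-q}Z^{-4}$. From $1+X\leq(1+X^{1/4})^4$ and $q^3\leq8^q\leq8\cdot16^{q-1}$ we obtain, respectively,
\[\ln(1+X)\leq4X^{1/4}\leq\frac4Z\qquad\text{and}\qquad\ln(1+X)\leq X\leq\frac{8}{q^3Z^4}.\]
Thus the minimum in (\ref{min}) is at least $\frac18\ln(1+X)$, which proves (\ref{general}).
\end{proof}

\section{Proofs of Theorem \ref{thm sharp} and Corollary \ref{cor}}\label{sec sharp}
\begin{proof}[Proof of Theorem \ref{thm sharp}]
Write $r=|\Gamma_1|^{1/(n-1)}$. If $n\geq3$, then
\[K(1)\leq\int_0^{r^2}\tau^{-1/2}\,d\tau+r^{n-1}\int_{r^2}^\infty\tau^{-n/2}\,d\tau=2r+\frac{2r}{n-2}\leq4r.\]
If $n=2$, then $k(\tau)=1/\max\{\sqrt\tau,\tau/r\}$, and the substitution $\tau=\rho^2$ gives
\[K(1)\leq\int_0^1\frac{2\,d\tau}{\sqrt\tau+\tau/r}=\int_0^1\frac{4\,d\rho}{1+\rho/r}=4r\ln\Big(1+\frac1r\Big).\]
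In both cases $M_0^{q-1}K(s^*)\leq M_0^{q-1}K(1)\leq4Y$. Put $Y_0=\min\{c^*/4,\,1/e\}$. When $Y\leq Y_0/q$, Lemma \ref{lem comparison} applies with $s=s^*$. Since $k(s^*)\leq(s^*)^{-n/2}|\Gamma_1|$, it gives (\ref{sharp}) with $C=c^*(s^*)^{n/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $|\Gamma_1|\leq|\p\O|$, the definition (\ref{Y}) shows that $M_0^{q-1}|\Gamma_1|\leq CY$ in every dimension. So the first inequality in (\ref{old}) follows from (\ref{sharp}). The second holds because $Y\leq1/e$, and hence $|\ln Y|\geq1$.
\end{proof}

\end{document}
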